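\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{A Short Proof of the Limit Theorems for Patterns\\ in Ranked Tree-Child Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuchs, Liu and Yu found the limit laws of the fringe patterns of height $1$ and $2$ in a uniformly random ranked tree-child network. Their proof uses tables of transition probabilities and moment recurrences evaluated by computer algebra. We give a short proof of their theorems, including all constants, which can be checked by hand. A single recurrence for the expected number of embeddings of a pattern yields the degenerate and Poisson laws. The normal laws follow from the martingale central limit theorem, because a typical increment is a sum of two independent terms. The argument also shows that one pattern of height $3$ has a compound Poisson limit, contrary to a conjecture of these authors.
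\end{abstract}

\vspace*{0.25cm}{\it Keywords:} Phylogenetic network, ranked tree-child network, fringe pattern, limit law, martingale, factorial moments.

\vspace*{0.25cm}{\it Mathematics subject classification (2020):} 05C20, 60C05, 60F05, 92D15.

\section{Introduction}

Counts of small substructures near the leaves are among the basic statistics by which random models of evolution are compared. For the standard models of {\it phylogenetic trees}, such counts are asymptotically normal; see, e.g., \cite{ChFu,ChKaWu,KeSt}. {\it Phylogenetic networks}, in which lineages may also hybridize, are harder to analyze. A tractable class, the {\it ranked tree-child networks}, was introduced by Bienvenu, Lambert and Steel \cite{BiLaSt}, and Fuchs, Liu and Yu \cite{FuLiYu} then determined the limit laws of its smallest patterns. The purpose of this note is to give a simpler proof of the results of \cite{FuLiYu}.

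We first fix the terminology. Networks are built from {\it lineages} by two kinds of {\it events}:
\begin{itemize}
\item A {\it branching event} ends one lineage and starts two new ones, which are not ordered.
\item A {\it reticulation event} ends two lineages and starts three new ones: two {\it outer} lineages, one continuing each of the ended lineages, and a {\it middle} lineage, which is their hybrid.
\end{itemize}
A lineage is ended by at most one event. If it is ended by none, it is called a {\it leaf}. Thus, every event raises the number of leaves by one.

\begin{Def}
A ranked tree-child network with $n$ leaves arises from one lineage by $n-1$ successive events. The order of the events is recorded and the leaves are labeled by $1,\ldots,n$. The network is called random if it is uniformly distributed among all such networks.
\end{Def}

\begin{Def}
A pattern $H$ arises from one or more initial lineages by finitely many successive events, whose order is not recorded. The number of events is its height. An embedding of $H$ into a network is an injective map of lineages to lineages and events to events which preserves all the relations described above and sends leaves to leaves. The image of an embedding is an occurrence of $H$.
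\end{Def}

Distinct occurrences are counted separately even if they overlap. A pattern need not be connected, and it may contain {\it isolated} lineages, i.e., initial lineages which are also leaves. The connected patterns of height $1$ are the {\it cherry} (a branching event) and the {\it trident} (a reticulation event). It was shown in \cite{BiLaSt} that the number of cherries tends to ${\rm Poisson}(1/4)$ and that the number of tridents obeys a weak law of large numbers. The first theorem of \cite{FuLiYu} sharpens the latter result.

\begin{thm}[Fuchs, Liu and Yu]\label{thm-1}
Let $T_n$ count the tridents of a random ranked tree-child network with $n$ leaves. Then,
\[
\frac{T_n-n/7}{\sqrt{24n/637}}\dto N(0,1),\qquad (n\to\infty).
\]
\end{thm}

In a connected pattern of height $2$, the second event is attached to at least one leaf of a cherry or trident. This leaves the nine possibilities of Table~\ref{tab}, which we label so that the second theorem reads as in \cite{FuLiYu}.

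\begin{table}[t]
\centering
\begin{tabular}{c|c|l||c|c|c|c}
$F$ & first event & second event & $k$ & $d$ & $c(F)$ & $\aut(F)$\\ \hline\hline
(a-i) & cherry & branching on one leaf & $3$ & $-1$ & $1/5$ & $2$\\
(a-ii) & cherry & reticulation on both leaves & $3$ & $-1$ & $1/5$ & $2$\\ \hline
(b-i) & cherry & reticulation on one leaf and a new lineage & $4$ & $0$ & $1/8$ & $1$\\
(b-ii) & trident & branching on an outer leaf & $4$ & $0$ & $1/14$ & $2$\\
(b-iii) & trident & branching on the middle leaf & $4$ & $0$ & $1/14$ & $4$\\
(b-iv) & trident & reticulation on an outer and the middle leaf & $4$ & $0$ & $1/14$ & $1$\\
(b-v) & trident & reticulation on both outer leaves & $4$ & $0$ & $1/14$ & $2$\\ \hline
(c-i) & trident & reticulation on an outer leaf and a new lineage & $5$ & $1$ & $4/77$ & $1$\\
(c-ii) & trident & reticulation on the middle leaf and a new lineage & $5$ & $1$ & $4/77$ & $2$
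\end{tabular}
\caption{The connected patterns of height $2$. A ``new lineage'' is a further initial lineage. The last four columns are defined in Section~\ref{height-1}.}\label{tab}
\end{table}

\begin{thm}[Fuchs, Liu and Yu]\label{thm-2}
Fix a pattern from Table~\ref{tab} and let $X_n$ count its occurrences in a random ranked tree-child network with $n$ leaves. As $n\to\infty$, the following hold.
\begin{description}
\item[(A)] For (a-i) and (a-ii), $X_n\to 0$ in $L_1$.
\item[(B)] For (b-i), \ldots, (b-v), $X_n\dto{\rm Poisson}(\lambda)$ with $\lambda=1/8,\ 1/28,\ 1/56,\ 1/14,\ 1/28$, respectively.
\item[(C)] For (c-i) and (c-ii), $(X_n-\mu n)/(\sigma\sqrt n)\dto N(0,1)$ with
\[
(\mu,\sigma^2)=\left(\frac{4}{77},\frac{4575916}{137582445}\right)\qquad\text{and}\qquad(\mu,\sigma^2)=\left(\frac{2}{77},\frac{2930764}{137582445}\right),
\]
respectively.
\end{description}
\end{thm}

The proof in \cite{FuLiYu}, which is the only earlier one known to us, sets up a separate Markov chain for each pattern, tabulates its transitions, and finds all mixed moments by induction with the help of Maple. Two observations let us dispense with this. First, if one counts {\it embeddings} and allows {\it disconnected} patterns, then all expectations satisfy one recurrence, and their leading constants are multiplicative over components. Second, apart from an event of probability $O(1/n)$, each of the two leaves chosen in a step of the growth process makes its own additive contribution to the change of a count. The variances therefore reduce to averages over a single leaf.

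The remaining ingredients are known. The growth process is from \cite{BiLaSt}, and special cases of recurrence (\ref{step}) below, solved with the same summation factor, appear in \cite{BiLaSt,FuLiYu}. Treating disjoint and overlapping copies separately is the classical approach to subgraph counts in random graphs \cite{JaLuRu}. Lemma~\ref{clt} is a simple case of a standard argument for stochastic approximation and urn models \cite{BaHu,Fa,LaMaSe}, which was applied to patterns in phylogenetic trees in \cite{ChKaWu}. We use without proof only the growth process, the method of moments and the martingale central limit theorem.

Section~\ref{height-1} contains three lemmas and the proof of Theorem~\ref{thm-1}. In Section~\ref{height-2} we prove Theorem~\ref{thm-2} for all nine patterns, and in Section~\ref{con} we comment on larger heights.

\section{Patterns of Height 1}\label{height-1}

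We work with the {\it forward construction} of \cite[Section 2.2]{BiLaSt}. Let $\cN_1$ be a single lineage. Given $\cN_n$, choose two of its $n$ leaves, $a$ and $b$, independently and uniformly. Then $\cN_{n+1}$ is obtained by attaching a branching event to $a$ if $a=b$, and a reticulation event to $a$ and $b$ otherwise. It is proved in \cite{BiLaSt} that $\cN_n$, with its leaves labeled uniformly at random, is a random ranked tree-child network. We write $\cF_n$ for the history up to $\cN_n$ and set $\Delta V_n:=V_{n+1}-V_n$. All implied constants are deterministic.

Let $Z_n(H)$ be the number of embeddings of a pattern $H$ into $\cN_n$. The number of occurrences is then $Z_n(H)/\aut(H)$, where $\aut(H)$ is the number of automorphisms of $H$. If $H$ has $k$ leaves and $h$ events, we put
\[
d=d(H):=k-2h.
\]
Note that $k>h$, and that $k$, $h$ and $d$ are additive under disjoint unions $H\sqcup H'$. Adding an isolated lineage to $H$ multiplies $Z_n(H)$ by $n-k$, so it suffices to study patterns without isolated lineages.

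Call an event $f$ of $H$ {\it terminal} if all lineages that it starts are leaves. Deleting $f$ and these leaves gives a pattern $H-f$ with $d(H-f)=d(H)+1$. Sums over $f$ always run over the terminal events.

\begin{lmm}\label{one-step}
If $H$ has $k$ leaves and no isolated lineage, then
\begin{equation}\label{step}
\E\big(Z_{n+1}(H)\mid\cF_n\big)=\left(1-\frac kn\right)^2Z_n(H)+\frac{2}{n^2}\sum_f Z_n(H-f).
\end{equation}
\end{lmm}

\begin{proof}
Let $g$ be the new event. Every leaf of $H$ is started by an event of $H$, so an embedding into $\cN_{n+1}$ which avoids $g$ also avoids the leaves started by $g$. Such embeddings are therefore exactly the embeddings into $\cN_n$ whose $k$ leaves are missed by both $a$ and $b$. This gives the first term.

Any other embedding sends one terminal event $f$ to $g$ and restricts to an embedding of $H-f$ into $\cN_n$. Conversely, an embedding of $H-f$ into $\cN_n$ extends in this way if and only if $g$ ends precisely the images of the lineages ended by $f$. If $f$ is a branching event, this has probability $1/n^2$ and there are two extensions. If $f$ is a reticulation event, it has probability $2/n^2$ and there is one extension.
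\end{proof}

\begin{lmm}\label{mean}
For every pattern $H$ there is a constant $c(H)>0$ such that $\E Z_n(H)\sim c(H)\,n^{d(H)}$. A single lineage has $c=1$, and $c(H\sqcup H')=c(H)c(H')$. If $H$ has no isolated lineage, then
\begin{equation}\label{const}
c(H)=\frac{2}{2k+d}\sum_f c(H-f).
\end{equation}
\end{lmm}

\begin{proof}
We use induction on $h$. If $h=0$, then $Z_n(H)=n(n-1)\cdots(n-k+1)$ and $c(H)=1$. An extra isolated lineage raises $d$ by one and does not change $c$, so let $H$ have none. The sequence $p_n:=(n-1)^2\cdots(n-k)^2$ satisfies $p_k=0$ and $p_{n+1}(1-k/n)^2=p_n$. Hence, by (\ref{step}),
\[
p_n\,\E Z_n(H)=\sum_{\ell=k}^{n-1}\frac{2p_{\ell+1}}{\ell^2}\sum_f\E Z_\ell(H-f).
\]
By induction, the $\ell$-th summand is asymptotic to $2\ell^{2k+d-1}\sum_fc(H-f)$. Since $2k+d=3k-2h>0$ and $p_n\sim n^{2k}$, summation gives the asymptotic formula and (\ref{const}).

For the product rule, we may again assume that there are no isolated lineages, and we use induction on the total number of events. Let $s$ and $s'$ be the values of $2k+d$ for $H$ and $H'$. The terminal events of $H\sqcup H'$ are those of $H$ and those of $H'$, so (\ref{const}) gives
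\[
(s+s')\,c(H\sqcup H')=2\sum_fc(H-f)c(H')+2\sum_{f'}c(H)c(H'-f')=(s+s')\,c(H)c(H').\qedhere
\]
\end{proof}

For example, the cherry has $d=0$ and $c=2/4$, and the trident has $d=1$ and $c=2/7$. Both have two automorphisms.

\begin{cor}\label{lln}
If $F$ is connected and $d(F)=1$, then $Z_n(F)/n\to c(F)$ in probability. In particular, $T_n/n\to1/7$ in probability.
\end{cor}

\begin{proof}
The difference $Z_n(F)^2-Z_n(F\sqcup F)$ counts the pairs of embeddings whose images meet. Since $F$ is connected and an event is incident with at most five lineages, each image meets $O(1)$ others. Thus, $\E Z_n(F)^2=\E Z_n(F\sqcup F)+O(n)\sim c(F)^2n^2$, and so $\Var Z_n(F)=o(n^2)$.
\end{proof}

For the normal laws we need the following form of the martingale central limit theorem \cite[Corollary~3.1]{HaHe}. Suppose that the variables $D_{n,\ell}$, $1\le\ell<n$, are uniformly bounded, that $D_{n,\ell}$ is $\cF_{\ell+1}$-measurable with $\E(D_{n,\ell}\mid\cF_\ell)=0$, and that $n^{-1}\sum_\ell\E(D_{n,\ell}^2\mid\cF_\ell)$ tends in probability to a constant $v$. Then $n^{-1/2}\sum_\ell D_{n,\ell}\dto N(0,v)$.

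\begin{lmm}\label{clt}
Let $V_n^{1},\ldots,V_n^{q}$ be $\cF_n$-measurable with uniformly bounded increments. Assume that there are constants $\beta_j$, $\kappa_j>0$ and $\gamma_{ij}$ with
\[
\E(\Delta V_n^j\mid\cF_n)=\beta_j-\frac{\kappa_j}{n}V_n^j+O\!\left(\frac1n\right)\qquad\text{and}\qquad
\Cov(\Delta V_n^i,\Delta V_n^j\mid\cF_n)\stackrel{\mathbb P}{\longrightarrow}\gamma_{ij}.
\]
Then,
\[
\frac{1}{\sqrt n}\left(V_n^j-\frac{\beta_j\,n}{\kappa_j+1}\right)_{1\le j\le q}\dto N({\bf 0},\Sigma),\qquad\text{where}\quad\Sigma_{ij}=\frac{\gamma_{ij}}{\kappa_i+\kappa_j+1}.
\]
\end{lmm}

\begin{proof}
Fix $j$ and omit it from the notation. Put $W_n:=V_n-\beta n/(\kappa+1)$ and $\varepsilon_n:=\Delta V_n-\E(\Delta V_n\mid\cF_n)$. Then $W_n=O(n)$, $\varepsilon_n=O(1)$ and $W_{n+1}=(1-\kappa/n)W_n+\varepsilon_n+O(1/n)$. Multiplying by $(n+1)^\kappa=n^\kappa(1+\kappa/n+O(n^{-2}))$ gives
\[
(n+1)^\kappa W_{n+1}=n^\kappa W_n+n^\kappa\varepsilon_n+O(n^{\kappa-1}),\qquad\text{and hence}\qquad W_n=\sum_{\ell=1}^{n-1}\left(\frac\ell n\right)^\kappa\varepsilon_\ell+O(1).
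\]
For real $t_1,\ldots,t_q$, set $D_{n,\ell}:=\sum_jt_j(\ell/n)^{\kappa_j}\varepsilon_\ell^j$. The conditional covariances are bounded, so they converge in $L_1$. Therefore, in $L_1$,
\[
\frac1n\sum_{\ell=1}^{n-1}\E(D_{n,\ell}^2\mid\cF_\ell)\longrightarrow\sum_{i,j}t_it_j\gamma_{ij}\int_0^1u^{\kappa_i+\kappa_j}\,du=\sum_{i,j}t_it_j\Sigma_{ij}.
\]
The martingale central limit theorem and the Cram\'er--Wold device finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
For a leaf $a$ of $\cN_n$, let $\tau(a)=1$ if $a$ belongs to a trident and $\tau(a)=0$ otherwise. Unless $a$ and $b$ coincide or lie in the same trident, which has probability at most $3/n$, we have
\begin{equation}\label{dT}
\Delta T_n=1-\tau(a)-\tau(b).
\end{equation}
Both sides are always bounded, so the exceptional pairs change conditional means and variances only by $O(1/n)$. Given $\cF_n$, the variables $\tau(a)$ and $\tau(b)$ are independent Bernoulli variables with mean $3T_n/n$. Together with Corollary~\ref{lln}, this yields
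\[
\E(\Delta T_n\mid\cF_n)=1-\frac6nT_n+O\!\left(\frac1n\right),\qquad
\Var(\Delta T_n\mid\cF_n)\stackrel{\mathbb P}{\longrightarrow}2\cdot\frac37\cdot\frac47=\frac{24}{49}.
\]
Lemma~\ref{clt} with $\beta=1$ and $\kappa=6$ gives the centering $n/7$ and the variance $24/(49\cdot13)=24/637$.
\end{proof}

\section{Patterns of Height 2}\label{height-2}

Let $F$ be a pattern from Table~\ref{tab}. Its only terminal event is the second one, and deleting it leaves a cherry or a trident, possibly with an isolated lineage. So by (\ref{const}), $c(F)$ is $2/(2k+d)$ times $1/2$ or $2/7$, which gives the values in the table. The automorphisms are generated by exchanging the two leaves of a final branching event and by reflecting the first event, where the latter is possible only for (a-ii), (b-iii), (b-v) and (c-ii).

We also need to know how two distinct occurrences of $F$ can meet. If they share a lineage, then they share an event: the one which ends it or, for a leaf, the one which starts it. The second event of an occurrence is terminal in the network, while the first is not, and the first event determines the occurrence. Hence the two occurrences have the same second event and different first events. This is possible only if the second event uses a new lineage, i.e., for (b-i), (c-i) and (c-ii). In these cases, let $G$ be the pattern in which two copies of the first event are joined by a reticulation event, attached to each copy as in $F$. We have shown:
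\begin{itemize}
\item[($*$)] An occurrence of $F$ meets at most one other, and the unordered pairs which meet correspond bijectively, by taking unions, to the occurrences of $G$.
\end{itemize}

\paragraph{Degenerate Limit Laws.} For (a-i) and (a-ii), Lemma~\ref{mean} gives $\E X_n\sim 1/(10n)$. This proves part~(A).\qed

\paragraph{Poisson Limit Laws.} Now let $F$ be one of (b-i), \ldots, (b-v), so that $d(F)=0$. The falling factorial $X_n^{\underline r}$ counts the ordered $r$-tuples of distinct occurrences. By ($*$), a tuple in which exactly $j$ pairs meet consists of $j$ occurrences of $G$ and $r-2j$ occurrences of $F$, all disjoint. The positions of the pairs can be chosen in $r!/(2^jj!(r-2j)!)$ ways, and each pair can be ordered in two ways. Writing $jG$ for the disjoint union of $j$ copies of $G$, we obtain
\begin{equation}\label{fact}
X_n^{\underline r}=\sum_{0\le j\le r/2}\frac{r!}{j!\,(r-2j)!}\cdot\frac{Z_n\big(jG\sqcup(r-2j)F\big)}{\aut(G)^j\aut(F)^{r-2j}}.
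\end{equation}
For (b-ii), \ldots, (b-v), only the term $j=0$ is present. For (b-i), $G$ has five leaves and three events, so $d(G)=-1$ and the $j$-th term has mean $O(n^{-j})$. In all five cases, Lemma~\ref{mean} thus gives
\[
\E X_n^{\underline r}\longrightarrow\lambda^r\quad(r\ge1),\qquad\text{where}\quad\lambda=\frac{c(F)}{\aut(F)}.
\]
These are the factorial moments of ${\rm Poisson}(\lambda)$, and part (B) follows by the method of moments \cite[Section~6.1]{JaLuRu}. The values of $\lambda$ are read off from Table~\ref{tab}.\qed

\paragraph{Normal Limit Laws.} We treat (c-i) and (c-ii) together. Call a leaf {\it marked} if it is an outer leaf of a trident in case (c-i), and if it is the middle leaf of a trident in case (c-ii). Each trident then has $w$ marked leaves, where $w=2$ and $w=1$, respectively.

Let $Y_n$ count the occurrences of $G$. This pattern has seven leaves and three events, so $d(G)=1$ and $c(G)=\frac2{15}(\frac27)^2=\frac{8}{735}$. Its two first events can be exchanged, and for $w=1$ each of them can also be reflected, so $\aut(G)=8/w^2$. By Corollary~\ref{lln}, in probability,
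\begin{equation}\label{dens}
\frac{T_n}{n}\to\frac17,\qquad\frac{X_n}{n}\to\frac{2w}{77},\qquad\frac{Y_n}{n}\to\frac{w^2}{735}.
\end{equation}

For a leaf $a$ of $\cN_n$, let $m(a)$ be the indicator that $a$ is marked, and let $x(a)\le2$ be the number of occurrences of $F$ containing $a$. Among the five leaves of an occurrence, exactly three belong to a trident, and $w$ of these are marked. Two occurrences which meet share exactly three leaves. Summing over all leaves of $\cN_n$, we therefore have
\begin{equation}\label{sums}
\begin{aligned}
&\textstyle\sum\tau=3T_n,&&\textstyle\sum m=\sum m\tau=wT_n,&&\textstyle\sum x=5X_n,\\
&\textstyle\sum x\tau=3X_n,\qquad&&\textstyle\sum xm=wX_n,&&\textstyle\sum x(x-1)=6Y_n.
\end{aligned}
\end{equation}

With probability $1-O(1/n)$, the chosen leaves $a$ and $b$ are distinct and lie neither in a common trident nor in a common occurrence of $F$. In this case the new event destroys $x(a)+x(b)$ occurrences and creates $m(a)+m(b)$. Set
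\[
U_n:=X_n-\frac w2T_n\qquad\text{and}\qquad\psi:=m+\frac w2\tau-x.
\]
Then, by (\ref{dT}), we have for all such pairs
\begin{equation}\label{dU}
\Delta U_n=\psi(a)+\psi(b)-\frac w2.
\end{equation}
As before, everything is bounded, so the remaining pairs contribute only $O(1/n)$ to conditional means and covariances.

Write $\langle\,\cdot\,\rangle$ for the average over the leaves of $\cN_n$. From (\ref{sums}) and (\ref{dens}), with limits in probability,
\begin{align*}
\langle\psi\rangle&=\frac1n\left(\frac{5w}2T_n-5X_n\right)=-\frac5nU_n\longrightarrow\frac{5w}{22},\\
\langle\psi\tau\rangle&=\frac1n\left(\frac{5w}2T_n-3X_n\right)\longrightarrow\frac{43w}{154},\\
\langle\psi^2\rangle&=\frac1n\left(\Big(w+\frac{7w^2}4\Big)T_n-5wX_n+5X_n+6Y_n\right)\longrightarrow\frac{3w}{11}+\left(\frac14-\frac{10}{77}+\frac2{245}\right)w^2.
\end{align*}
The first line and (\ref{dU}) show that $\E(\Delta U_n\mid\cF_n)=-w/2-10U_n/n+O(1/n)$, which is the reason for our choice of $U_n$. Since $a$ and $b$ are independent, (\ref{dT}) and (\ref{dU}) also give
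\begin{align*}
\gamma_{UU}&=2\lim\big(\langle\psi^2\rangle-\langle\psi\rangle^2\big)=\frac{6w}{11}+\frac{4544}{29645}w^2,\\
\gamma_{UT}&=-2\lim\big(\langle\psi\tau\rangle-\langle\psi\rangle\langle\tau\rangle\big)=-\frac{4w}{11},
\end{align*}
and we already know that $\gamma_{TT}=24/49$. So Lemma~\ref{clt} applies to $(U_n,T_n)$ with $(\beta_U,\kappa_U)=(-w/2,10)$ and $(\beta_T,\kappa_T)=(1,6)$. It follows that $X_n=U_n+\frac w2T_n$ satisfies $(X_n-\mu n)/\sqrt n\dto N(0,\sigma^2)$ with
\[
\mu=-\frac w{22}+\frac w{14}=\frac{2w}{77}
\]
and
\[
\sigma^2=\frac{\gamma_{UU}}{21}+w\,\frac{\gamma_{UT}}{17}+\frac{w^2}{4}\cdot\frac{\gamma_{TT}}{13}
=\frac{2w}{77}+\left(\frac{4544}{622545}-\frac4{187}+\frac6{637}\right)w^2
=\frac{3573570\,w-642806\,w^2}{137582445}.
\]
The numerator is $4575916$ for $w=2$ and $2930764$ for $w=1$. This proves part (C) and completes the proof of Theorem~\ref{thm-2}.\qed

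\section{Conclusion}\label{con}

We have derived the limit laws of \cite{FuLiYu} from one recurrence and one martingale argument. Since Lemma~\ref{mean} holds for every height, it also bears on Conjecture~1 in the arXiv version of \cite{FuLiYu}, which sorts all connected patterns into normal, Poisson and degenerate ones by recursively deleting the last event. If this deletion leaves one component $P$, then $d(F)=d(P)-1$. If it leaves two components, then $d(F)=d(P_1)+d(P_2)-1$. Starting from $d=1$ for a single lineage, one sees that the three predicted classes are $d=1$, $d=0$ and $d<0$. Thus Lemma~\ref{mean} confirms the predicted order of the mean and proves the degenerate case.

The Poisson case, however, is false as stated. Take the pattern (c-i) and its overlap pattern $G$, and attach to each a branching event on the middle leaf of its last event. Call the results $F'$ and $G'$. Since (c-i) is normal, the conjecture predicts a Poisson limit for the number $X_n'$ of occurrences of $F'$. The three events of an occurrence of $F'$ start, in order, exactly one outer non-leaf, exactly one middle non-leaf, and only leaves. Hence they cannot exchange roles. The first determines the other two, and each of the last two determines the other. So ($*$) and (\ref{fact}) hold for $F'$ and $G'$. But now $d(F')=d(G')=0$, and (\ref{const}) gives
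\[
\lambda:=\frac{c(F')}{\aut(F')}=\frac12\cdot\frac2{12}\cdot\frac4{77}=\frac1{231},\qquad
\nu:=\frac{c(G')}{\aut(G')}=\frac14\cdot\frac2{16}\cdot\frac8{735}=\frac1{2940}.
\]
By (\ref{fact}) and Lemma~\ref{mean}, the $r$-th factorial moment of $X_n'$ tends to $r!\,[z^r]\,e^{\lambda z+\nu z^2}$. The method of moments then yields
\[
X_n'\dto\Pi_1+2\Pi_2,
\]
where $\Pi_1$ and $\Pi_2$ are independent Poisson variables with means $\lambda-2\nu$ and $\nu$. This limit has mean $\lambda$ and variance $\lambda+2\nu$, so it is not Poisson. We expect a compound Poisson limit for every connected pattern with $d=0$, and a normal limit for every connected pattern of positive height with $d=1$, but we have not proved these general statements here.

\begin{thebibliography}{99}

\bibitem{BaHu} Z.-D. Bai and F. Hu (2005). Asymptotics in randomized urn models, {\it Ann. Appl. Probab.}, {\bf 15}, 914--940.

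\bibitem{BiLaSt} F. Bienvenu, A. Lambert and M. Steel (2022). Combinatorial and stochastic properties of ranked tree-child networks, {\it Random Structures Algorithms}, {\bf 60}, 653--689; arXiv:2007.09701.

\bibitem{ChFu} H. Chang and M. Fuchs (2010). Limit theorems for patterns in phylogenetic trees, {\it J. Math. Biol.}, {\bf 60}, 481--512.

\bibitem{ChKaWu} K. P. Choi, G. Kaur and T. Wu (2021). On asymptotic joint distributions of cherries and pitchforks for random phylogenetic trees, {\it J. Math. Biol.}, {\bf 83}; arXiv:2101.07488.

\bibitem{Fa} V. Fabian (1968). On asymptotic normality in stochastic approximation, {\it Ann. Math. Statist.}, {\bf 39}, 1327--1332.

\bibitem{FuLiYu} M. Fuchs, H. Liu and T.-C. Yu (2024). Limit theorems for patterns in ranked tree-child networks, {\it Random Structures Algorithms}, {\bf 64}; arXiv:2204.07676.

\bibitem{HaHe} P. Hall and C. C. Heyde (1980). {\it Martingale Limit Theory and Its Application}, Academic Press, New York.

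\bibitem{JaLuRu} S. Janson, T. {\L}uczak and A. Ruci\'nski (2000). {\it Random Graphs}, Wiley, New York.

\bibitem{LaMaSe} N. Lasmar, C. Mailler and O. Selmi (2018). Multiple drawing multi-colour urns by stochastic approximation, {\it J. Appl. Probab.}, {\bf 55}; arXiv:1611.09090.

\bibitem{KeSt} A. McKenzie and M. Steel (2000). Distributions of cherries for two models of trees, {\it Math. Biosci.}, {\bf 164}, 81--92.

\end{thebibliography}

\end{document}
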